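\documentclass[10pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short construction of quasi-periodic solutions of multi-dimensional NLS without loss of Gevrey index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of You and Yuan: for the nonlinear Schr\"odinger equation (NLS) on $\T^d$ with a nonlinearity of Gevrey index $\alpha>1$, most quasi-periodic solutions of the linear equation persist and have Gevrey index $\alpha$. The proof needs no semi-algebraic geometry, Cartan estimates or polynomial approximation, and its multi-scale induction carries no decay rate. We also correct the dependence of one constant in the original statement.
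\end{abstract}

\noindent\textbf{Keywords:} NLS, quasi-periodic solutions, Gevrey regularity, Newton iteration, multi-scale analysis

\tableofcontents

\section{Introduction}

We study time quasi-periodic solutions of
\begin{equation}\label{nls}
-iq_t=-\Delta q+V*q+\varepsilon g(q),\qquad g(q)=f'(|q|^2)q,\qquad x\in\T^d,
\end{equation}
where $f$ is a real Gevrey function and $V$ has real Fourier coefficients.

KAM theory for such equations began in dimension one with Kuksin \cite{Ku}, Wayne \cite{Wa} and Craig and Wayne \cite{CW}. Bourgain treated $d=2$ in \cite{B98} and all $d$ in \cite{B05}, the latter by means of Cartan estimates and semi-algebraic sets. Eliasson and Kuksin \cite{EK} obtained linearly stable tori for analytic nonlinearities. Berti, Bolle, Corsi and Procesi \cite{BB13,BCP,BB20} constructed solutions of Sobolev or $C^\infty$ regularity, with measure estimates based on eigenvalue variation.

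You and Yuan \cite{YY} showed that the solutions can be found in the Gevrey class of the nonlinearity, for every index $\alpha>1$. Their proof, the only one we know, follows \cite{B05} and adds Gevrey estimates in the parameters, polynomial approximation and a sharp coupling lemma. Our purpose is to give a simpler one.

For a function on $[-1,1]$ or on a torus, put
\[
\|u\|_{\alpha,L}=\sum_{\beta}\Big(\frac{L^{|\beta|_1}}{\beta!}\Big)^{\alpha}\|\partial^\beta u\|_{C^0},
\qquad [u]_{\alpha,L}=\|u\|_{\alpha,L}-\|u\|_{C^0},
\]
and let $G^{\alpha,L}$ be the space on which this norm is finite. Fix distinct $n_1,\dots,n_b\in\Z^d$, one of which is $0$, and let $\hat V$ be supported on these modes. The operator $\mathcal L_\lambda=-\Delta+V*$ has eigenvalues $\mu_{n_j}=\lambda_j$, and $\mu_n=n^2$ for all other $n$. The parameter is $\lambda\in I_0=[0,1]^b$. Given $a_1,\dots,a_b>0$, set
\[
\nu=d+b,\quad \mathcal R=\{(n_j,e_j)\}_{j\le b},\quad
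\chi_j=e^{i(n_j\cdot x+\theta_j)},\quad q_0(x,\theta)=\sum_j a_j\chi_j .
\]
Then $q_0(x,\lambda t)$ solves \eqref{nls} for $\varepsilon=0$. The unperturbed small divisors are measured by
\[
\gamma(\lambda)=\inf_{(n,k)\in\Z^\nu\setminus\mathcal R}(1+|k|)^{\nu+1}|k\cdot\lambda-\mu_n| .
\]
For each $k$, only $O((1+|k|)^{d/2})$ values of $n$ can give a divisor less than $1$. Summing the measures of the corresponding strips gives $\mes\{\gamma(\lambda)<t\}=O(t)$ as $t\to0$.

The result is the following.

\begin{theorem}\label{main}
Let $\alpha>1$, $L_0,L>0$ and $f'\in G^{\alpha,L_0}([-1,1])$. Assume that
\begin{equation}\label{amp}
\sum_j a_j<1,\qquad \nu^{\alpha-1}\big[\,|q_0|^2\big]_{\alpha,2L}\le\tfrac12L_0^\alpha .
\end{equation}
For small $\varepsilon>0$ there are Cantor sets $I_{0,\varepsilon}\subset\{\lambda\in I_0:\gamma(\lambda)>0\}$, with $\mes(I_0\setminus I_{0,\varepsilon})\to0$ as $\varepsilon\to0$, such that for $\lambda\in I_{0,\varepsilon}$ equation \eqref{nls} has a solution $q(x,\omega t)$ with $\omega\in\R^b$, $q\in G^{\alpha,L}(\T^{\nu})$, and
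\begin{gather}
\hat q(n_j,e_j)=a_j\quad(1\le j\le b),\qquad |\omega-\lambda|\le C\varepsilon,\label{concl1}\\
\|q-q_0\|_{\alpha,L}\le\sum_{(n,k)\notin\mathcal R}|\hat q(n,k)|e^{\alpha L|(n,k)|_\alpha}\le \frac{C}{\gamma(\lambda)}\,\varepsilon .\label{concl2}
\end{gather}
Here $|\xi|_\alpha=\sum_j|\xi_j|^{1/\alpha}$, and $C$ depends only on $\alpha,L_0,L,b,d$ and on upper bounds for $\|f'\|_{\alpha,L_0}$ and $\|q_0\|_{\alpha,2L}$.
\end{theorem}

The case $L=L_0/2$ is Theorem 1.1 of \cite{YY}, with two necessary corrections that are explained in Remarks \ref{r1} and \ref{r2}.

\medskip
\noindent\textbf{The main points of the proof, and their sources.}

\emph{The induction on scales carries no decay rate.} We only show that, at a non-resonant site, the linearized operator has a fundamental solution with small support, up to an error $1/8$ in $\ell^1$. One cutoff passes from a scale to the next (Lemma \ref{coupling}).

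\emph{The Gevrey index and width are recovered afterwards.} Since $\alpha>1$, a slightly modified Gevrey weight is almost constant on those supports. A single Neumann series then inverts the operator on the whole lattice (Section \ref{secgreen}). These two steps replace the coupling lemmas of \cite{YY} and make Galerkin truncations unnecessary. They are the main contribution of this paper. Their background is the multi-scale analysis of \cite{FS}, the weighted estimates of \cite{CT} and the bootstrap principle of \cite{GK}. The concavity of $t^{1/\alpha}$ is also essential in \cite{YY}.

\emph{Lipschitz dependence on $\lambda$ suffices.} We use the measure estimates of Berti and Bolle for the forced NLS \cite{BB13}, namely eigenvalue variation, Fubini's theorem and a count of resonant translates, together with Bourgain's separation lemma \cite{B05}. They do not apply directly to \eqref{nls}, because dilating $\lambda$ does not move the tangential divisors $(k-e_j)\cdot\lambda$ away from zero. We therefore first split off the tangential directions using approximate isotropy. This idea comes from \cite{LGJV,FLS,BB15}, and gives an approximate inverse in the sense of Zehnder \cite{Z}. Here it takes one orthogonal projection and no change of coordinates.

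All these ingredients are proved below. No result of the cited papers is assumed.

\begin{remark}\label{r1}
For $L=L_0/2$, condition \eqref{amp} holds when $\|q_0\|_{\alpha,L_0}$ is small. This smallness is not listed in the statement in \cite{YY}, but it is assumed in the proof, just after the Iterative Lemma. Some such condition is necessary to reach a prescribed width; see Appendix \ref{appsharp}. For arbitrary amplitudes with $\sum a_j<1$, \eqref{amp} holds for small $L$, so the index $\alpha$ is still preserved. If $f'$ is Gevrey on a larger interval, rescaling $q$ covers larger amplitudes.
\end{remark}

\begin{remark}\label{r2}
In \cite{YY}, \eqref{concl2} is stated with a constant independent of $\lambda$. That cannot hold on sets of asymptotically full measure, even for the cubic NLS (Appendix \ref{appsharp}); the iteration in \cite{YY} gives the bound $\varepsilon^{1-}$. Theorem \ref{main} gives $O(\varepsilon)$ uniformly on each set $\{\gamma(\lambda)\ge t\}$. It also gives the bound $K(\varepsilon)\varepsilon$ on sets of asymptotically full measure for \emph{any} $K(\varepsilon)\to\infty$, which is optimal. The constants must depend on the size of $f$, since only $\varepsilon f$ enters \eqref{nls}.
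\end{remark}

\noindent\textbf{Notations.} The torus $\T=\R/2\pi\Z$ has normalized measure. For real vectors $|\cdot|$ is the maximum norm, and $n^2=n\cdot n$. Sites are written $\xi=(n,k)\in\Z^d\times\Z^b$, and $\Lambda_N(\xi)=\{\zeta\in\Z^\nu:|\zeta-\xi|\le N\}$. The plain symbol $\|\cdot\|$ is the Euclidean norm or its operator norm. We put
\[
c=1/\alpha,\qquad s_*=\alpha L,\qquad \partial_\omega=\omega\cdot\partial_\theta .
\]
The operator $\partial_\omega^{-1}$ deletes the mode $k=0$ and divides the others by $ik\cdot\omega$. A large initial scale $N_0$ is fixed before $\varepsilon$. Unless otherwise stated, constants $C$ may depend on $N_0$ and on the data $\alpha,L_0,L,f,q_0$, but never on $\varepsilon$, $\lambda$, the widths or the step of the iteration.

\medskip
\noindent\textbf{Plan of the paper.} Section 2 collects the Gevrey estimates. Section 3 introduces the normal operator and states two propositions about it. Sections 4 and 5 carry out the Newton scheme. The two propositions are proved in Section 6 and the theorem in Section 7. The appendices contain the separation lemma and two counterexamples.

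\section{Gevrey norms and their properties}

For a function on a torus of any dimension, identified with its Fourier coefficients, let
\[
\|u\|_s=\sum_\xi\|\hat u(\xi)\|e^{s|\xi|_\alpha}.
\]
This is an algebra norm, because $|\cdot|_\alpha$ is subadditive. The next two lemmas are versions of estimates in \cite[Section 2]{YY} and \cite{MS}, respectively.

\begin{lemma}[\textbf{Comparison}]\label{compare}
For $u$ on $\T^\nu$ and $0<\delta<s\le2s_*$,
\[
\|u\|_{\alpha,s/\alpha}\le\|u\|_s,\qquad \|u\|_{s-\delta}\le(C/\delta)^C\|u\|_{\alpha,s/\alpha},\qquad C=C(\alpha,L,\nu).
\]
\end{lemma}

\begin{proof}
Let $E(t)=\sum_p(t^p/p!)^\alpha$. Then $C^{-1}(1+t)^{-\alpha}e^{\alpha t}\le E(t)\le e^{\alpha t}$, where the lower bound is Stirling's formula for the term $p=\lfloor t\rfloor$. The exponential with frequency $\xi$ has $\|\cdot\|_{\alpha,s/\alpha}$-norm $w(\xi)=\prod_jE(s|\xi_j|^c/\alpha)$, which gives the first inequality. Since $|\xi^\beta\hat u(\xi)|\le\|\partial^\beta u\|_{C^0}$, we have $w(\xi)|\hat u(\xi)|\le\|u\|_{\alpha,s/\alpha}$. Summation in $\xi$ gives the second.
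\end{proof}

\begin{lemma}[\textbf{Composition}]\label{compose}
For smooth $u:\T^\nu\to[-1,1]$ and smooth $\varphi$ on $[-1,1]$,
\[
\|\varphi\circ u\|_{\alpha,l}\le\sum_{p\ge0}\frac{\|\varphi^{(p)}\|_{C^0}}{p!^\alpha}\big(\nu^{\alpha-1}[u]_{\alpha,l}\big)^p .
\]
\end{lemma}

\begin{proof}
For $\beta\neq0$, Fa\`a di Bruno's formula reads
\[
\frac{\partial^\beta(\varphi\circ u)}{\beta!}=\sum_{p\ge1}\frac{\varphi^{(p)}(u)}{p!}\sum_{\substack{\beta_1+\dots+\beta_p=\beta\\ \beta_i\ne0}}\ \prod_i\frac{\partial^{\beta_i}u}{\beta_i!}.
\]
The ratio $\beta!/\prod\beta_i!$ is nondecreasing in each multi-index $\beta_i$. It is at least $p!/\nu^p$ when all $\beta_i$ are unit vectors, and hence always. Multiply the formula by $l^{\alpha|\beta|_1}\beta!^{1-\alpha}$, use this bound, and sum over $\beta$.
\end{proof}

A real-linear operator on complex functions $h$ is identified with its complex-linear extension to pairs $(h,\bar h)$. In the Fourier basis this is a matrix of $2\times2$ blocks $R(\xi,\zeta)$. It is Hermitian if the operator is symmetric for $\re\int h\bar v$. Put
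\[
|R|_s=\sup_\zeta\sum_\xi\|R(\xi,\zeta)\|e^{s|\xi-\zeta|_\alpha}.
\]
This norm is submultiplicative, and $\|Ru\|_s\le|R|_s\|u\|_s$ for $\C^2$-valued $u$. For Hermitian $R$, Schur's test gives $\|R\|\le|R|_0$.

All objects below are families indexed by $\lambda$ in a measurable set $I\subset I_0$. A superscript $\Lip$ on a norm denotes the supremum over $I$ plus the Lipschitz constant on $I$. From now on $\frac32s_*\le s\le2s_*$.

\begin{definition}
We write $u=O_s(\epsilon)$ if
\[
\|u\|^{\Lip}_{s-\delta}\le\epsilon\exp\big((C/\delta)^C\big)\qquad\text{for all }0<\delta<s .
\]
The same notation is used for matrices, with $|\cdot|_{s-\delta}$, and for constant vectors.
\end{definition}

In statements involving $O_s$, the constant in the conclusion also depends on those in the hypotheses. We have $O_s(\epsilon)O_s(\epsilon')=O_s(\epsilon\epsilon')$. The class $O_s(\epsilon)$ is preserved by differentiation and by integration in some of the variables. Moreover, $u=O_s(\epsilon)$ implies $\|u\|^{\Lip}_{s_*}\le C\epsilon$.

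\begin{lemma}\label{nonlin}
If $\|q-q_0\|_s^{\Lip}$ is smaller than a constant depending only on the data, then $g(q)$ and the real differentials $g'(q)$, $g''(q)$ are $O_s(1)$. Also $\|f'(|q|^2)\|_{\alpha,s/\alpha}\le\|f'\|_{\alpha,L_0}$.
\end{lemma}

\begin{proof}
By \eqref{amp} and Lemma \ref{compare}, $|q|<1$ and $\nu^{\alpha-1}[\,|q|^2]_{\alpha,s/\alpha}\le\frac34L_0^\alpha$ on a small $\|\cdot\|_s$-ball around $q_0$. On this ball Lemma \ref{compose} gives the last assertion, and also
\[
\|f^{(j)}(|q|^2)\|_{\alpha,s/\alpha}\le C\sum_p(p+3)^{3\alpha}(3/4)^p\le C\qquad(1\le j\le4).
\]
Thus $\|f^{(j)}(|q|^2)\|_{s-\delta}\le(C/\delta)^C$. The Lipschitz bounds for $j\le3$ follow by integrating the derivative along the segment between two values of $q(\lambda)$. Finally, $g,g',g''$ are polynomials in $q$, $\bar q$ and $f^{(j)}(|q|^2)$, $j\le3$.
\end{proof}

\section{Tangential-normal decomposition}

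We must solve
\begin{equation}\label{F}
F(q,\omega):=-i\partial_\omega q-\mathcal L_\lambda q-\varepsilon g(q)=0 .
\end{equation}
Consider a family $(q,\omega)$ on $I$ such that, for a small $\rho$,
\begin{equation}\label{near}
\varepsilon+\|q-q_0\|^{\Lip}_s+\|\partial_\theta(q-q_0)\|^{\Lip}_s+|\omega-\lambda|^{\Lip}\le\rho .
\end{equation}
Constants will not depend on $\rho$. The differential of $F$ in $q$ is
\[
T=-i\partial_\omega-\mathcal L_\lambda-\varepsilon g'(q),\qquad g'(q)h=f'(|q|^2)h+2f''(|q|^2)\re(\bar qh)\,q .
\]
The map $g'(q)$ is pointwise symmetric. For each $\theta$, define $X:\C^b\to L^2(\T^d)$ and two orthogonal projections by
\[
Xz=\sum_jz_j\partial_{\theta_j}q,\qquad M=X^*X,\qquad P=XM^{-1}X^*,\qquad \Pi=1-P .
\]
By \eqref{near}, $\|M-\mathrm{diag}(a_j^2)\|_s^{\Lip}\le C\rho$. Hence both $M^{-1}$ and $(\re M)^{-1}$ exist and equal $\mathrm{diag}(a_j^{-2})+O_s(\rho)$. Real and imaginary parts are taken entrywise.

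We shall need to invert $\Pi T\Pi$ on the range of $\Pi$, and we are free to extend this operator to the range of $P$. Let $m$ be the Fourier multiplier $m_n=\max(1,n^2)$, and put
\[
D_\omega=-i\partial_\omega-m,\qquad H=\Pi T\Pi+PD_\omega P,\qquad R=H-D_\omega .
\]
The matrix $D_\omega$ is diagonal, with blocks $(k\cdot\omega)J-m_n$, where $J=\mathrm{diag}(1,-1)$. The purpose of the extension is that $m_n\ge1$ at \emph{every} site. Call a matrix \emph{admissible} if it is Hermitian and its entries depend on $k,k'$ only through $k-k'$.

\begin{lemma}\label{normal}
The matrix $R$ is admissible and $R=O_s(\rho)$. If $\tilde R$ comes from another pair $(\tilde q,\tilde\omega)$ satisfying \eqref{near}, then $|R-\tilde R|_0\le C(\|q-\tilde q\|_{s_*}+|\omega-\tilde\omega|)$ for each $\lambda$.
\end{lemma}

\begin{proof}
Let $P_0$ be the projection onto the span of the $e^{in_j\cdot x}$; it is the value of $P$ at $q_0$. It commutes with $D_\omega$. Also $m-\mathcal L_\lambda=(m-\mathcal L_\lambda)P_0$, because $0\in\{n_j\}$. With $W=P-P_0$ we get
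\begin{equation}\label{R}
\begin{split}
R&=\Pi(T-D_\omega)\Pi-\Pi D_\omega P-PD_\omega\Pi\\
&=-\Pi\big((m-\mathcal L_\lambda)W+\varepsilon g'(q)\big)\Pi-\Pi[D_\omega,W]+[D_\omega,W]\Pi .
\end{split}
\end{equation}
The integral kernel of $P$ is $\sum_{j,l}\partial_{\theta_j}q(x,\theta)(M^{-1})_{jl}(\theta)\overline{\partial_{\theta_l}q(x',\theta)}$. So the kernel $w(x,x',\theta)$ of $W$ is $O_s(\rho)$ on $\T^{2d+b}$, and so is the kernel $(-i\partial_\omega-m_x+m_{x'})w$ of $[D_\omega,W]$. An operator with kernel $w$ has entries $\hat w(n,-n',k-k')$, so its $|\cdot|_t$-norm is at most $2\|w\|_t$. Together with Lemma \ref{nonlin}, this gives $R=O_s(\rho)$.

Every factor in the last line of \eqref{R} acts pointwise in $\theta$, and $H$ and $D_\omega$ are symmetric. Thus $R$ is admissible. For the last assertion, subtract the two formulas \eqref{R} factor by factor, using $M^{-1}-\tilde M^{-1}=M^{-1}(\tilde M-M)\tilde M^{-1}$ and the bound on $g''$.
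\end{proof}

The rest of this section concerns any matrix $H=D_\omega+R$ with $R$ admissible. Let $H_\Lambda$ be its restriction to $\Lambda\subset\Z^\nu$. With the integer $C_d$ of Lemma \ref{sep}, fix
\begin{equation}\label{const}
A_1=2\nu+10,\quad A=4dC_d+A_1+1,\quad B=b(A+3)+4,\quad\tau=A+B+2 .
\end{equation}

\begin{definition}
Let $N$ be a positive integer. A site $\xi$ is \emph{$N$-resonant} if $H_{\Lambda_N(\xi)}$ has an eigenvalue in $[-N^{-\tau},N^{-\tau}]$. We call $H$ \emph{$N$-regular} if:
\begin{itemize}
\item[\textup{(R1)}] $|k\cdot\omega|\ge N^{-\tau}$ for $0<|k|\le N$;
\item[\textup{(R2)}] no site with $|\xi|\le N$ is $N$-resonant;
\item[\textup{(R3)}] every sequence of distinct $N$-resonant sites with consecutive distances at most $N^3$ has fewer than $N^A$ terms.
\end{itemize}
\end{definition}

The following two propositions are proved in Section 6. In both, $N_0$ is any integer exceeding a constant that depends only on $\alpha,L,b,d$.

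\begin{proposition}[\textbf{Green function}]\label{green}
There is $\rho_0(N_0)>0$ with the following property. Suppose that $|\omega-\lambda|^{\Lip}\le1$ and $R=O_s(1)$, and that for all $\lambda\in I$ we have $|R|_{s_*}\le\rho_0$ and $H$ is $N$-regular for all $N\ge N_0$. Then $H$ is injective on smooth functions, and for $v=O_s(\epsilon)$ the equation $Hw=v$ has a solution $w=H^{-1}v=O_s(\epsilon)$.
\end{proposition}

\begin{proposition}[\textbf{Measure}]\label{measure}
Suppose that $|\omega-\lambda|^{\Lip}+|R|_0^{\Lip}\le1/(20b)$ on $I$, and let $N\ge N_0$. There is $\mathcal E_N\subset I$ with $\mes\mathcal E_N\le N^{-3}$ such that, for $\lambda\in I\setminus\mathcal E_N$, the matrix $H'=D_{\omega'}+R'$ is $N$-regular whenever $R'$ is admissible and
\begin{equation}\label{stable}
|\omega'-\omega(\lambda)|+|R'-R(\lambda)|_0\le N^{-\tau-2}.
\end{equation}
\end{proposition}

\section{The homological equation}

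We correct $q$ and $\omega$ together. The differential of $F$ in the direction $(h,\varpi)$ is $Th-iX\varpi$.

\begin{lemma}\label{newton}
Assume \eqref{near}, with $\rho$ small in terms of $N_0$ and the data. Suppose that on $I$ the normal operator $H$ is $N$-regular for all $N\ge N_0$, and that $F=F(q,\omega)=O_s(\epsilon)$. Then there are a function $h=O_s(\epsilon)$ and a real vector $\varpi=O_s(\epsilon)$ such that $\hat h=0$ on $\mathcal R$ and
\[
F+Th-iX\varpi=O_s(\epsilon^2).
\]
\end{lemma}

\begin{proof}
By (R1), $|k\cdot\omega|\ge(N_0+|k|)^{-\tau}$ for $k\neq0$, so $\partial_\omega^{-1}$ preserves the classes $O_s$. By Lemma \ref{normal} and Proposition \ref{green}, so does $H^{-1}$. Since $H$ is injective and commutes with $(h^+,h^-)\mapsto(\overline{h^-},\overline{h^+})$, its inverse preserves pairs of the form $(h,\bar h)$. Since $H$ also commutes with $P$, the function $w=H^{-1}\Pi v$ satisfies
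\begin{equation}\label{norminv}
X^*w=0,\qquad \Pi Tw=\Pi v .
\end{equation}

\textbf{Step 1: identities.} Put $Yz=\sum_jz_j\partial_{\theta_j}F$, so that $Y=O_s(\epsilon)$. Differentiation gives $T\partial_{\theta_j}q=\partial_{\theta_j}F$. The operator $\mathcal L_\lambda+\varepsilon g'(q)$ is symmetric for each fixed $\theta$. Hence, for $\psi:\T^b\to\R^b$ and any smooth $h$,
\begin{align}
T(X\psi)&=Y\psi-iX\partial_\omega\psi,\label{id1}\\
\re X^*Th&=\re Y^*h+\partial_\omega\im X^*h.\label{id2}
\end{align}
Taking $h=\partial_{\theta_l}q$ in \eqref{id2} gives $\partial_\omega\im M=\re(X^*Y-Y^*X)$. The mean of $M_{jl}$ is the real number $\sum k_jk_l|\hat q(n,k)|^2$. Therefore
\begin{equation}\label{iso}
\im M=O_s(\epsilon).
\end{equation}
Also $\re X^*F$ has mean zero. Indeed, the linear part of $F$ is a real Fourier multiplier and contributes nothing to $\re\iint F\,\overline{\partial_{\theta_j}q}$, while $\re(g(q)\overline{\partial_{\theta_j}q})=\frac12\partial_{\theta_j}f(|q|^2)$.

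\textbf{Step 2: a triangular system.} For $y_0,\psi_0\in\R^b$, define in turn
\begin{equation}\label{tri}
\begin{aligned}
y&=y_0-\partial_\omega^{-1}\re X^*F, & h_1&=iXM^{-1}y,\\
h_2&=-H^{-1}\Pi(F+Th_1), & z&=M^{-1}X^*\big(F+T(h_1+h_2)\big),\\
\varpi&=\textstyle\int\im z\,d\theta, & \psi&=\psi_0+\partial_\omega^{-1}\im z,
\end{aligned}
\end{equation}
and put $h=h_1+h_2+X\psi$. If $y_0,\psi_0=O_s(\epsilon)$, all these quantities are $O_s(\epsilon)$. By \eqref{norminv},
\[
F+T(h_1+h_2)=Xz,\qquad \im X^*(h_1+h_2)=y .
\]
Apply $\re X^*$ to the first equality, and use \eqref{id2} and $\partial_\omega y=-\re X^*F$. This gives
\[
\re M\,\re z-\im M\,\im z=\re Y^*(h_1+h_2).
\]
By \eqref{iso}, $\re z=O_s(\epsilon^2)$. Now \eqref{id1} yields
\[
F+Th-iX\varpi=X\re z+Y\psi=O_s(\epsilon^2).
\]

\textbf{Step 3: the choice of $y_0$ and $\psi_0$.} The map $(y_0,\psi_0)\mapsto(\hat h(n_j,e_j))_j$ from $\R^{2b}$ to $\C^b$ is affine, and its value at $0$ is $O_s(\epsilon)$. Its linear part is found by deleting $F$ from \eqref{tri}. For a fixed unit vector $(y_0,\psi_0)$ we then have $h_1=-\sum_ja_j^{-1}y_{0,j}\chi_j+O_s(\rho)$. Since
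\[
T\chi_j=(\omega_j-\lambda_j)\chi_j-\varepsilon g'(q)\chi_j=O_s(\rho),
\]
each of $Th_1$, $h_2$, $z$ and $\psi-\psi_0$ is $O_s(\rho)$. So the linear part is within $C\rho$, in Lipschitz norm, of the isomorphism
\[
(y_0,\psi_0)\mapsto(-a_j^{-1}y_{0,j}+ia_j\psi_{0,j})_j .
\]
For small $\rho$ we can therefore choose $y_0,\psi_0=O_s(\epsilon)$ so that $\hat h=0$ on $\mathcal R$.
\end{proof}

\section{The Iterative Lemma}

For $r\ge0$ put
\[
s_r=s_*\Big(\frac32+\frac1{2(r+2)}\Big),\qquad \delta_r=\frac{s_r-s_{r+1}}2,\qquad\epsilon_r=\varepsilon^{\frac34(3/2)^r}.
\]
Since $\delta_r^{-1}$ grows polynomially, for each fixed $C$ and all small $\varepsilon$ we have
\begin{equation}\label{absorb}
\exp\big((C/\delta_r)^C\big)\le\epsilon_r^{-1/4}\qquad\text{for all }r\ge0 .
\end{equation}

\begin{lemma}[\textbf{Iterative Lemma}]\label{iter}
Let $\varepsilon$ be small in terms of $N_0$ and the data. There are measurable sets $I_0\supset I_1\supset\cdots$ and families $(q_r,\omega_r)$ on $I_r$, starting from $(q_0,\lambda)$, such that:
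\begin{itemize}
\item[\textbf{(r.1)}] $\hat q_r(n_j,e_j)=a_j$ and $\|F(q_r,\omega_r)\|^{\Lip}_{s_r}\le\epsilon_r$;
\item[\textbf{(r.2)}] if $r\geq1$, then
$\|q_r-q_{r-1}\|^{\Lip}_{s_r}+\|\partial_\theta(q_r-q_{r-1})\|^{\Lip}_{s_r}+|\omega_r-\omega_{r-1}|^{\Lip}\le\epsilon_{r-1}^{3/4}$.
\end{itemize}
Moreover, $\mes(I_0\setminus\bigcap_rI_r)\le4/N_0$.
\end{lemma}

\begin{proof}
For $r=0$ we have $F=-\varepsilon g(q_0)$, and Lemma \ref{nonlin} with $s=2s_*$ gives (0.1). Suppose the construction has reached step $r$. By the bounds on the increments, \eqref{near} holds with $s=s_r$ and $\rho=\varepsilon^{1/2}$. Let $H_r=D_{\omega_r}+R_r$ be the normal operator, and let $\mathcal E_{r,N}$ be the sets that Proposition \ref{measure} assigns to it. Define
\[
I_{r+1}=I_r\setminus\bigcup_{N\ge\max(N_0,r)}\mathcal E_{r,N}.
\]
On $I_{r+1}$, the operator $H_r$ is $N$-regular for $N\ge\max(N_0,r)$. It is also $N$-regular for $N_0\le N<r$. Indeed, $\mathcal E_{N,N}$ was removed at step $N$, and by Lemma \ref{normal}
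\[
|\omega_r-\omega_N|+|R_r-R_N|_0\le C\epsilon_N^{3/4}\le N^{-\tau-2}.
\]

Apply Lemma \ref{newton} on $I_{r+1}$, and set $q_{r+1}=q_r+h$, $\omega_{r+1}=\omega_r+\varpi$. By \eqref{absorb}, the required bound on the increment holds even at the width $s'=s_r-\delta_r$. Taylor's formula and Lemma \ref{nonlin} give
\[
F(q_{r+1},\omega_{r+1})=(F+Th-iX\varpi)-i\partial_\varpi h-\varepsilon\int_0^1(1-t)g''(q_r+th)[h,h]\,dt=O_{s'}(\epsilon_r^2).
\]
By \eqref{absorb} again, its Lipschitz norm at the width $s_{r+1}=s'-\delta_r$ is at most $\epsilon_r^{7/4}\le\epsilon_{r+1}$. This completes the induction.

Each scale $N$ causes an exclusion only at the steps $r\le N$. The total measure removed is thus at most $\sum_{N\ge N_0}(N+1)N^{-3}\le4/N_0$.
\end{proof}

\section{Green function and measure estimates}

\subsection{Coupling Lemma}

Put $\kappa=(1-c)/4>0$ and $\tau'=\tau+2\nu$. We let $H$ act on sequences of $2\times2$ matrices, and denote by $\mathbf e_\xi$ the sequence equal to the identity at $\xi$ and to zero elsewhere. Recall that $\|\cdot\|_0$ is the $\ell^1$ norm.

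\begin{lemma}\label{coupling}
Let $N_0$ be large and $\rho_0=\rho_0(N_0)\le1$ small. Suppose that $|R|_{s_*}\le\rho_0$ and that \textup{(R3)} holds at all scales $N\ge N_0$. If $N\ge N_0$ and $\xi$ is not $N$-resonant, there is a sequence $G_\xi$ with
\[
\operatorname{supp}G_\xi\subset\Lambda_{N^\kappa}(\xi),\qquad\|G_\xi\|_0\le N^{\tau'},\qquad\|HG_\xi-\mathbf e_\xi\|_0\le\tfrac18 .
\]
\end{lemma}

\begin{proof}
We use induction on $N$. Let $u=H_{\Lambda_N(\xi)}^{-1}\mathbf e_\xi$, extended by zero. Then $Hu=\mathbf e_\xi$ on $\Lambda_N(\xi)$, $\sup\|u\|\le N^\tau$ and $\|u\|_0\le N^{\tau'}$. We take $G_\xi=1_Uu$ for a set $U$ with $\xi\in U\subset\Lambda_{N^\kappa}(\xi)$. Since $D_\omega$ is diagonal,
\[
HG_\xi-\mathbf e_\xi=[R,1_U]u .
\]
Let $\ell=\lfloor N^{\kappa/(A+4)}\rfloor$. If $\ell<N_0$, then $N$ is bounded in terms of $N_0$, and $U=\{\xi\}$ gives an error at most $\rho_0N^{\tau'}\le\frac18$.

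Suppose that $\ell\ge N_0$. Let $\mathcal C$ consist of $\xi$ and all sites that can be reached from $\xi$ by steps of length at most $\ell^3$, each landing on an $\ell$-resonant site. By (R3), $\mathcal C\subset\Lambda_{\ell^{A+3}}(\xi)$. Put
\[
U=\{\zeta:\dist(\zeta,\mathcal C)\le\ell^3/2\},\qquad Z=\{\zeta:\ell<\dist(\zeta,\mathcal C)\le\ell^3\}.
\]
These sets and their $\ell$-neighborhoods lie in $\Lambda_{N^\kappa}(\xi)$.

By the definition of $\mathcal C$, no $\zeta\in Z$ is $\ell$-resonant. The induction hypothesis at scale $\ell$ gives a sequence $G_\zeta$ supported in $\Lambda_\ell(\zeta)$, where $Hu=0$. As $H$ is Hermitian,
\[
u(\zeta)=\sum_{\zeta'}(\mathbf e_\zeta-HG_\zeta)(\zeta')^*\,u(\zeta').
\]
Outside $\Lambda_{2\ell}(\zeta)$ we have $HG_\zeta=RG_\zeta$, with $\ell^1$ norm at most $\ell^{\tau'}e^{-s_*\ell^c}$. Hence
\begin{equation}\label{contract}
\|u(\zeta)\|\le\tfrac18\max_{\Lambda_{2\ell}(\zeta)}\|u\|+\ell^{\tau'}e^{-s_*\ell^c}N^\tau\qquad(\zeta\in Z).
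\end{equation}
Let $Z_0=\{\zeta:|\dist(\zeta,\mathcal C)-\ell^3/2|\le\ell\}$. Its $2\ell^2$-neighborhood lies in $Z$, so we may iterate \eqref{contract} $\ell$ times:
\[
\max_{Z_0}\|u\|\le\big(8^{-\ell}+2\ell^{\tau'}e^{-s_*\ell^c}\big)N^\tau .
\]
The $(\zeta',\zeta)$ entry of $[R,1_U]$ vanishes unless $\zeta\in Z_0$ or $|\zeta-\zeta'|>\ell$. Therefore
\[
\|[R,1_U]u\|_0\le\sum_{\zeta\in Z_0}\|u(\zeta)\|+e^{-s_*\ell^c}\|u\|_0\le\big(8^{-\ell}+3\ell^{\tau'}e^{-s_*\ell^c}\big)N^{\tau'}.
\]
Since $N\le(\ell+1)^{(A+4)/\kappa}$ and $\ell\ge N_0$, this is at most $\frac18$ for large $N_0$.
\end{proof}

\subsection{Estimation of $H^{-1}$}\label{secgreen}

\begin{proof}[Proof of Proposition \ref{green}]
Fix $\lambda$ and $0<\delta<t\le s-2\delta$. For an integer $K\ge N_0$, define
\[
N_\xi=K+|\xi|,\qquad\phi(\xi)=t\sum_{j=1}^\nu\big(N_\xi^{1/2}+|\xi_j|\big)^c,\qquad\|v\|_\phi=\sum_\xi\|v(\xi)\|e^{\phi(\xi)} .
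\]
The term $N_\xi^{1/2}$ makes $\phi$ vary slowly even near the coordinate hyperplanes. We have $|N_\xi^{1/2}-N_\zeta^{1/2}|\le K^{-1/2}|\xi-\zeta|$. Subadditivity and concavity of $y\mapsto y^c$ give, respectively,
\[
\phi(\zeta)-\phi(\xi)\le(t+t\nu K^{-c/2})|\zeta-\xi|_\alpha,\qquad
\phi(\zeta)-\phi(\xi)\le2t\nu N_\xi^{-2\kappa}|\zeta-\xi| .
\]
Also $\log|R|_{t+\delta}\le(C/\delta)^C$. So, after enlarging $C$, we can choose $K\le(C/\delta)^C$ such that
\begin{align}
&\phi(\zeta)-\phi(\xi)\le(t+\delta/2)|\zeta-\xi|_\alpha&&\text{for all }\xi,\zeta,\label{w1}\\
&\phi(\zeta)-\phi(\xi)\le1&&\text{if }|\zeta-\xi|\le2N_\xi^\kappa,\label{w2}\\
&e\,|R|_{t+\delta}\,N^{\tau'}e^{-\delta N^{\kappa c}/2}\le\tfrac18&&\text{for all }N\ge K.\label{w3}
\end{align}

By (R2), no site $\xi$ is $N_\xi$-resonant. Take $G_\xi$ from Lemma \ref{coupling} with $N=N_\xi$. We claim that
\begin{equation}\label{half}
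\|\mathbf e_\xi-HG_\xi\|_\phi\le\Big(\frac e8+\frac18\Big)e^{\phi(\xi)}\le\frac12e^{\phi(\xi)}.
\end{equation}
The sites within distance $2N_\xi^\kappa$ of $\xi$ contribute the first term, by \eqref{w2}. At the other sites the sequence equals $-RG_\xi$, and only entries $R(\zeta,\zeta')$ with $|\zeta-\zeta'|>N_\xi^\kappa$ occur. These sites contribute the second term, by \eqref{w1}--\eqref{w3}.

Let $Gv=\sum_\xi G_\xi v(\xi)$. By \eqref{half}, $HG=1-E$, where $E$ has operator norm at most $\frac12$ for $\|\cdot\|_\phi$. On the support of $G_\xi$ we have
\[
(t-\delta)|\zeta|_\alpha\le(1-\delta/t)\phi(\zeta)\le\phi(\xi)+1-\delta N_\xi^{c/2}.
\]
The last term absorbs the factor $N_\xi^{\tau'}$, so $\|Gv\|_{t-\delta}\le(C/\delta)^C\|v\|_\phi$. Moreover $\|v\|_\phi\le e^{\phi(0)}\|v\|_{t+\delta}$ by \eqref{w1}, and $\phi(0)=t\nu K^{c/2}$. Thus $w=G(1-E)^{-1}v$ solves $Hw=v$, and
\begin{equation}\label{loss}
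\|w\|_{t-\delta}\le\exp\big((C/\delta)^C\big)\|v\|_{t+\delta}.
\end{equation}

A smooth element of the kernel of $H$ is orthogonal to every such $Hw$, hence to all trigonometric polynomials. So $H$ is injective, and $w$ does not depend on $t$ or $\delta$. Finally,
\[
H(\lambda)\big(w(\lambda)-w(\tilde\lambda)\big)=v(\lambda)-v(\tilde\lambda)-\big(H(\lambda)-H(\tilde\lambda)\big)w(\tilde\lambda).
\]
A second application of \eqref{loss} gives the Lipschitz bound. The total loss of width is a fixed multiple of $\delta$, so $w=O_s(\epsilon)$.
\end{proof}

\subsection{Measure estimates}

This subsection follows the method of \cite{BB13}. Its constants depend only on $b$ and $d$.

\begin{proof}[Proof of Proposition \ref{measure}]
The map $\lambda\mapsto\omega$ has a $2$-Lipschitz inverse on $\mathcal O=\omega(I)\subset[-2,2]^b$. We use $\omega$ as the parameter, so that $R$ has Lipschitz constant at most $1/(10b)$. It suffices to remove from $\mathcal O$ a set of measure at most $CN^{-4}$. Put $\eta=N^{-\tau}$, and call a finite Hermitian matrix \emph{bad} if it has an eigenvalue in $[-3\eta,3\eta]$.

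\textbf{Step 1: eigenvalue variation.} For every finite $\Lambda$ and every $t\in\R$,
\begin{equation}\label{wegner}
\mes\{\omega\in\mathcal O:H_\Lambda(\omega)+t|\omega|J\text{ is bad}\}\le C\eta\,\#\Lambda .
\end{equation}
To see this, restrict to a ray $\omega=ru$, with $\|u\|=1$ and $0<r\le2\sqrt b$. Let $S(r)$ be the matrix in \eqref{wegner} divided by $r$. If $r<r'$ both correspond to points of $\mathcal O$, then $m\ge1$ gives
\[
S(r')-S(r)=\Big(\frac1r-\frac1{r'}\Big)\big(m-R(ru)\big)_\Lambda+\frac{(R(r'u)-R(ru))_\Lambda}{r'}\ge\frac{r'-r}{2rr'} .
\]
By the min-max principle, each ordered eigenvalue of $S$ increases by at least this amount. If the $j$-th eigenvalues of $rS(r)$ and $r'S(r')$ both lie in $[-3\eta,3\eta]$, it follows that $r'-r\le6\eta(r+r')\le C\eta$. Summing over $j$ and integrating over $u$ proves \eqref{wegner}.

\textbf{Step 2: the exclusions.} For $n\in\Z^d$, let
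\[
\Sigma_n=\{\sigma\in\R:H_{\Lambda_N(n,0)}(\omega)+\sigma J\text{ is bad}\}.
\]
We keep those $\omega$ for which:
\begin{itemize}
\item[(a)] $|\omega|\ge N^{-4}$, and $|k\cdot\omega|\ge N^{-B}$ for $0<|k|\le N^{A+3}$;
\item[(b)] $H_{\Lambda_N(\xi)}$ is not bad for any $|\xi|\le N$;
\item[(c)] $\mes\Sigma_n\le N^{A_1}\eta$ for all $n\in\Z^d$.
\end{itemize}
By \eqref{const} and \eqref{wegner}, conditions (a) and (b) remove measure at most $CN^{-4}$.

For (c), suppose first that $|n|\le2N$. Then $\Sigma_n\subset[-CN^2,CN^2]$. When $|\omega|\ge N^{-4}$, its elements have the form $t|\omega|$ with $|t|\le CN^6$. By \eqref{wegner} and Fubini's theorem,
\[
\int_{\mathcal O\cap\{|\omega|\ge N^{-4}\}}\ \sum_{|n|\le2N}\mes\Sigma_n\,d\omega\le CN^{d+6+\nu}\eta .
\]
By Chebyshev's inequality, these $n$ remove measure at most $CN^{-4}$.

If $|n|>2N$, nothing needs to be removed. The matrix $S=-H_{\Lambda_N(n,0)}$ then satisfies $|n|^2/8\le S\le4d|n|^2$, and
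\[
\sigma J-S=JS^{-1/2}\big(\sigma-S^{1/2}JS^{1/2}\big)S^{1/2}.
\]
So $\Sigma_n$ lies within $C\eta$ of the spectrum of the Hermitian matrix $S^{1/2}JS^{1/2}$. Hence $\mes\Sigma_n\le CN^\nu\eta$.

\textbf{Step 3: regularity.} Let $\omega$ satisfy (a)--(c), and let $H'$ satisfy \eqref{stable}. Resonance now refers to $H'$. By (a),
\begin{equation}\label{dioph}
|k\cdot\omega'|\ge N^{-B}-bN^{A+1-\tau}>2\eta\qquad(0<|k|\le N^{A+3}),
\end{equation}
which implies (R1). On any box $\Lambda$ where $|k|\le2N$, we have $\|H'_\Lambda-H_\Lambda\|\le\eta$. So (b) implies (R2).

By admissibility, $H'_{\Lambda_N(n,k)}$ is a translate of $H'_{\Lambda_N(n,0)}+(k\cdot\omega')J$. If $(n,k)$ is $N$-resonant, the interval of radius $\eta$ around $k\cdot\omega'$ therefore lies in $\Sigma_n$. By \eqref{dioph} and (c), \emph{a set of diameter at most $N^{A+3}$ contains at most $N^{A_1}$ resonant sites with any given $n$}.

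Suppose that (R3) fails, and take a sequence as in (R3) with exactly $N^A$ terms. Its diameter is at most $N^{A+3}$. Since $\|R'\|+\eta<1$, each term is within distance $N$ of a site $(p,k')$ with $\big||k'\cdot\omega'|-m_p\big|\le1$. The points $p_i\in\Z^d$ obtained in this way satisfy
\[
|p_{i+1}-p_i|+|p_{i+1}^2-p_i^2|\le CN^3\le N^4 .
\]
By Lemma \ref{sep}, they lie within $N^{4C_d}$ of the first one. So the terms of the sequence have at most $CN^{4dC_d}$ different components $n$. The number of terms is then at most $CN^{4dC_d+A_1}=CN^{A-1}<N^A$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix a large $N_0$, and let $\varepsilon$ be small enough for Lemma \ref{iter}. On $\bigcap_rI_r$ the pairs $(q_r,\omega_r)$ converge to a pair $(q,\omega)$ with
\[
F(q,\omega)=0,\qquad\hat q(n_j,e_j)=a_j,\qquad\|q-q_0\|_{3s_*/2}\le\varepsilon^{1/2}.
\]
We now read the sharp bounds off the equation. In the rest of the proof $C$ depends only on the quantities listed in Theorem \ref{main}, and in particular not on $N_0$. Lemma \ref{compare} and the last assertion of Lemma \ref{nonlin} give
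\begin{equation}\label{final}
\|q\|_{5s_*/4}+\|g(q)\|_{5s_*/4}\le C .
\end{equation}

The function $g(q_0-a_j\chi_j)$ does not depend on $\theta_j$, so its Fourier coefficient at $(n_j,e_j)$ vanishes. Equation \eqref{F} at this site gives
\[
a_j|\omega_j-\lambda_j|\le\varepsilon\|g(q)-g(q_0-a_j\chi_j)\|_{C^0}\le C\varepsilon(a_j+\varepsilon^{1/2}).
\]
This proves \eqref{concl1} once $\varepsilon^{1/2}\le\min_ja_j$. At a site $\xi=(n,k)\notin\mathcal R$, the equation reads
\[
(k\cdot\lambda-\mu_n)\hat q(\xi)=\varepsilon\widehat{g(q)}(\xi)-k\cdot(\omega-\lambda)\,\hat q(\xi).
\]
If $\gamma(\lambda)>0$, then \eqref{concl1} and \eqref{final} yield
\[
\|q-q_0\|_{s_*}\le\frac{C\varepsilon}{\gamma(\lambda)}\sum_\xi(1+|k|)^{\nu+2}e^{s_*|\xi|_\alpha}\big(|\widehat{g(q)}(\xi)|+|\hat q(\xi)|\big)\le\frac{C\varepsilon}{\gamma(\lambda)} .
\]
Together with Lemma \ref{compare}, this is \eqref{concl2}.

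Finally, let $N_0=N_0(\varepsilon)\to\infty$ so slowly that Lemma \ref{iter} applies. Remove from $\bigcap_rI_r$ the null set where $\gamma(\lambda)=0$ or some coordinate of $\lambda$ is rational. Choose a compact subset of the remainder, losing measure at most $\varepsilon$, and let $I_{0,\varepsilon}$ be its perfect part. This is a Cantor set, and $\mes(I_0\setminus I_{0,\varepsilon})\le4/N_0+\varepsilon\to0$. \qed

\appendix

\section{An arithmetic lemma}

The following separation property is due to Bourgain; see \cite[Chapter 19]{B05}. We include the standard argument.

\begin{lemma}\label{sep}
There is an integer $C_d\ge1$ with the following property. If $K\ge2$ is an integer and $p_0,\dots,p_l\in\Z^d$ satisfy $|p_{i+1}-p_i|+|p_{i+1}^2-p_i^2|\le K$ for all $i$, then $|p_l-p_0|\le K^{C_d}$.
\end{lemma}

\begin{proof}
After erasing loops, we may assume that the points are distinct. We show by induction on $r$ that, if the differences $p_j-p_i$ span a space $E$ of dimension at most $r$, then $l<K^{c_r}$ for an integer $c_r=c_r(d)$. We can then take $C_d=c_d+1$. Clearly $c_0=0$ works.

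Let $r\ge1$, put $l'=K^{c_{r-1}}$, and suppose that $l\ge l'$. Each $p_i$ belongs to a segment of $l'$ steps. By induction, the differences $p_j-p_i$ in that segment span $E$. They are integer vectors of size at most $Kl'$, and
\[
2|p_i\cdot(p_j-p_i)|=|p_j^2-p_i^2-(p_j-p_i)^2|\le2d(Kl')^2 .
\]
Choose a basis of $E$ among them. Its Gram determinant is at least $1$. By Cramer's rule, the orthogonal projection of $p_i$ onto $E$ has size at most $(Kl')^{C}$, with $C=C(d)$. As $p_i-p_0\in E$, we get $|p_i-p_0|\le2(Kl')^C$ for all $i$. The points are distinct, so $l<K^{c_r}$ for a suitable $c_r\ge c_{r-1}$.
\end{proof}

\section{Two counterexamples}\label{appsharp}

In both examples $b=2$ and $n_1=0$.

\medskip
\noindent\textbf{The constant in \eqref{concl2} cannot be uniform in $\lambda$.} Let $g(q)=|q|^2q$ and $n_2=(1,0,\dots,0)$, and take any $a_1,a_2>0$. Suppose that a solution satisfies $|\omega-\lambda|+\|q-q_0\|_{C^0}\le C\varepsilon$. At the site $\xi=(-n_2,(2,-1))$, equation \eqref{F} gives
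\[
(2\omega_1-\omega_2-1)\,\hat q(\xi)=\varepsilon\big(a_1^2a_2+O(\varepsilon)\big).
\]
Since $|\hat q(\xi)|\le C\varepsilon$, we must have $|2\lambda_1-\lambda_2-1|\ge a_1^2a_2/(2C)$ for small $\varepsilon$. This excludes a strip in $[0,1]^2$ whose measure is positive and independent of $\varepsilon$.

\medskip
\noindent\textbf{A prescribed width requires a condition on $q_0$.} Let $a_1=\frac12$ and $a_2=\frac14$. Choose a real even function $\Phi$ on $\T$ that vanishes near $0$ and $\pi$ and belongs to $G^{\alpha,l}$ for some, but not all, $l>0$. Define $f'(|a_1+a_2e^{it}|^2)=\Phi(t)$, and $f'=0$ elsewhere. Then $f,f',f''\in G^{\alpha,L_0}$ for some $L_0$, and
\[
g(q_0)=e^{i\theta_1}\Psi(\theta_2-\theta_1+n_2\cdot x),\qquad\Psi(t)=(a_1+a_2e^{it})\Phi(t).
\]
Let $L=L_0/2$. Suppose that, along a sequence $\varepsilon\to0$, there are solutions with $\omega$ bounded and $\|q-q_0\|_{s_*}=O(\varepsilon)$. Divide \eqref{F} by $\varepsilon$ and pass to the limit in each Fourier coefficient outside $\mathcal R$. This gives
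\[
|\hat\Psi(p)|\le Cp^2\exp\big(-\alpha L|n_2|_\alpha|p|^{1/\alpha}\big)\qquad(p\ne0,1).
\]
So $\Psi$, and hence $\Phi$, belongs to $G^{\alpha,l}$ for all $l<L|n_2|_\alpha$. This is false when $|n_2|$ is large.

\end{document}
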